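\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fl}{f\hspace{-1pt}\ell}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A linear inequality for flag vectors of polytopes\\ that fails for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\ge5$ the flag vectors of convex $d$-polytopes span a strictly
smaller closed convex cone than those of polyhedral $(d-1)$-spheres. Every $5$-polytope
satisfies
\[
 f_{02}+44f_{03}+45f_4\ \ge\ 83f_{04}+f_{23}+3f_2+24f_3 ,
\]
but infinitely many polyhedral $4$-spheres do not.

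The inequality comes from a shelling argument and a refinement of the lower bound theorem
for $3$-spheres. It holds for all shellable polyhedral $4$-spheres, so a flag vector can
certify non-shellability. The spheres that violate it are built from a surface of genus $35$
and a large polygon. We also show that the inequality does not follow from the toric
$g$-inequalities, their convolutions, and the lower bound for the $\mathbf{cd}$-index.
\end{abstract}

\section{Introduction}

Steinitz \cite{Steinitz} described the $f$-vectors of $3$-polytopes by one linear equation
and two linear inequalities, and his description applies equally to cellular $2$-spheres
with the intersection property. In higher dimensions one studies the \emph{flag vector} of
Bayer \& Billera \cite{BaBi}. Its entries $f_J$, for $J\subseteq\{0,\dots,d-1\}$, count the
chains of faces whose set of dimensions is $J$.

A \emph{polyhedral sphere} is a regular CW decomposition of a PL sphere whose cells are
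combinatorially equivalent to convex polytopes, and in which any two cells meet in a common,
possibly empty, face. Let $\fl(\PP^d)$ and $\fl(\Sp^{d-1})$ be the sets of flag vectors of
$d$-polytopes and of polyhedral $(d-1)$-spheres. Brinkmann \& Ziegler \cite{BZ1} proved that
$\fl(\PP^4)\ne\fl(\Sp^3)$, by means of a sphere with $12$ vertices, and they expected the sets
to differ for all $d>4$ as well. Computer enumerations later gave further small examples, for
$f$-vectors \cite{BZ2} and for flag vectors (Firsching \cite{Firsching}).

Such examples do not tell us whether the two sets have the same shape on a large scale. To
compare them in this respect, write $\cone(\cdot)$ for the closed convex cone spanned by a set
of flag vectors, with apex at the flag vector of the simplex. The question is whether
\begin{equation}\label{question}
 \cone\big(\fl(\PP^d)\big)\ =\ \cone\big(\fl(\Sp^{d-1})\big)\ ?\tag{$*$}
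\end{equation}
That is, if a linear inequality holds for all polytopes and is tight at the simplex, must it
hold for all spheres? Ziegler \cite[Sect.~3]{ZieglerICM} raised this for $d=4$. Brinkmann \&
Ziegler \cite[end of Sect.~1]{BZ2} ask for a separation of the cones, in dimension $4$ and
in higher dimensions.

Several important classes of inequalities do extend from polytopes to spheres. The
$g$-theorem holds for all simplicial spheres, by Adiprasito \cite{Adiprasito} and Papadakis \&
Petrotou \cite{PaPe}. The $\mathbf{cd}$-index of a sphere is non-negative, by Karu
\cite{KaruCD}. The theorem of Billera \& Ehrenborg \cite{BiEh} that the simplex minimizes the
$\mathbf{cd}$-index was extended to polyhedral spheres by Ehrenborg \& Karu \cite{EhKa}.
Other inequalities for polytopes come from the toric $g$-vector (Stanley \cite{Stanley}, Karu
\cite{KaruHL}), from Kalai's convolution \cite{Kalai}, and from Ehrenborg's lifting
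\cite{Ehrenborg}. To our knowledge, none of these has been found to fail for a polyhedral
sphere.

We show that the answer to \eqref{question} is negative for all $d\ge5$.

\begin{theorem}\label{thm:main}
Every convex $5$-polytope, and more generally every shellable polyhedral $4$-sphere, satisfies
\begin{equation}\label{eq:Lambda}
 \Lambda\ :=\ f_{02}+44f_{03}-83f_{04}-f_{23}-3f_2-24f_3+45f_4\ \ge\ 0,
\end{equation}
with equality for the simplex. On the other hand, there are polyhedral $4$-spheres $S_n$,
$n\ge3$, with flag numbers $O(n)$ and $\Lambda(S_n)=-20n+O(1)$.

Likewise, for every $d\ge5$ there is a linear inequality that holds for all $d$-polytopes, is
tight at the simplex, and fails for infinitely many flag vectors of polyhedral spheres. Thus
\[
 \cone\big(\fl(\PP^d)\big)\ \subsetneqq\ \cone\big(\fl(\Sp^{d-1})\big)
 \qquad\text{for all } d\ge5 .
\]
\end{theorem}

\begin{proof}
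Boundary complexes of polytopes are shellable, by Bruggesser \& Mani \cite{BrMa}. In
Section~\ref{sec:inequality} we prove \eqref{eq:Lambda} for shellable spheres
(Theorem~\ref{thm:inequality}). The spheres $S_n$ are constructed in
Section~\ref{sec:spheres} (Theorem~\ref{thm:spheres}), and Section~\ref{sec:higher} carries
both results over to $d>5$ (Proposition~\ref{prop:higher}). A linear form that vanishes at
the simplex and is non-negative on $\fl(\PP^d)$ is non-negative on $\cone(\fl(\PP^d))$, which
gives the strict inclusion.
\end{proof}

In particular, the closed convex hulls of the two sets differ, and the distance from the flag
vectors of our spheres to those of polytopes grows in proportion to the size of the spheres.
No computer calculation is involved. In Section~\ref{sec:independence} we compare
\eqref{eq:Lambda} with earlier inequalities for $5$-polytopes.

Two ideas are taken from earlier work. Counting faces along a shelling goes back to McMullen
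\cite{McMullen}; see \cite{Ehrenborg} and Hinman \cite{Hinman1} for its use in the
non-simplicial case. Multiplying a surface of high genus by a long path, so that the cost of
completing the product to a sphere becomes negligible, is how Eppstein, Kuperberg \& Ziegler
\cite{EKZ} constructed fat $3$-spheres.

We do not settle \eqref{question} for $d=4$, where it is tied to the open problem of whether
the fatness $(f_1+f_2)/(f_0+f_3)$ of $4$-polytopes is bounded. Shellability alone cannot bound
fatness, by Hinman \cite{Hinman2}. Nor do we know whether the cones of $f$-vectors of polytopes
and of spheres differ in any dimension.

\section{The inequality}\label{sec:inequality}

The \emph{excess} $\eps(F)$ of a polytope $F$ is its number of facets minus $(\dim F+1)$. For a
$4$-polytope $F$ we also put
\[
 \beta(F):=f_0(F)-3f_3(F)+10,\qquad \delta(F):=f_{03}(F)-4f_0(F).
\]
Here $\delta(F)\ge0$, with equality if and only if $F$ is simple. For a polyhedral $4$-sphere
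let $A_j$ be the sum of $\eps(F)$ over all $j$-faces, and let $B$ and $D$ be the sums of
$\beta(F)$ and of $\delta(F)$ over all facets. As every $3$-face lies in two facets, we have
\begin{gather*}
 A_2=f_{02}-3f_2,\qquad A_3=f_{23}-4f_3,\qquad A_4=2f_3-5f_4,\\
 B=f_{04}-6f_3+10f_4,\qquad D=2f_{03}-4f_{04},
\end{gather*}
and hence
\begin{equation}\label{eq:decomp}
 \Lambda\ =\ A_2-A_3+A_4+5B+22D .
\end{equation}
All five terms vanish if all facets are simplices.

Recall that a \emph{shelling} of a polyhedral sphere of positive dimension is an ordering
$F_1,F_2,\dots$ of its facets such that, for $j>1$, the set $F_j\cap\bigcup_{i<j}F_i$ is the
union of a non-empty initial segment of a shelling of $\partial F_j$. In dimension $0$ every
ordering is a shelling; see \cite[Lecture~8]{Ziegler}.

\begin{theorem}\label{thm:inequality}
Every shellable polyhedral $4$-sphere satisfies $A_3\le A_2+A_4+5B+22D$.
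\end{theorem}

We obtain this by adding up one inequality for each facet. That inequality is proved first
for simple facets, in dual form.

\subsection{A refinement of the lower bound theorem}

Let $\Gamma$ be a simplicial $3$-sphere with $m$ vertices. We write $\deg v$ for the number of
neighbours of a vertex $v$, and $\deg e$ for the number of tetrahedra that contain an edge $e$.
The Euler equation and $f_2=2f_3$ give $f_3=f_1-m$, so
\begin{equation}\label{eq:g2}
 g_2(\Gamma)\ :=\ f_1(\Gamma)-4m+10\ =\ f_3(\Gamma)-3m+10 .
\end{equation}
The lower bound theorem of Walkup \cite{Walkup} and Barnette \cite{Barnette} states that
$g_2(\Gamma)\ge0$. Step~1 below is an edge count in the spirit of the classical proofs, in
which we keep track of the surplus.

\begin{lemma}\label{lem:simplicial}
Let the vertices of $\Gamma$ be linearly ordered so that each vertex except the first has an
earlier neighbour. Then every initial segment $I$ of this order, including the empty one,
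satisfies
\[
 \sum_{v\in I}(\deg v-4)\ \le\ (m-5)+\sum_{e\subseteq I}(\deg e-3)+5g_2(\Gamma),
\]
where $e$ runs over the edges with both ends in $I$.
\end{lemma}

\begin{proof}
Let $v_1$ be the first vertex. The link $L_v$ of a vertex $v$ is a simplicial $2$-sphere on the
neighbours of $v$, in which a neighbour $u$ has degree $\deg uv$. We divide the neighbours $w$
of $v$ into three disjoint classes:
\begin{itemize}
\item $w$ is \emph{old} for $v$ if $w<v$, or if $uvw$ is a triangle for some $u<v$;
\item $w$ is \emph{new} for $v$ if $w>v$ and $v$ is the earliest neighbour of $w$;
\item otherwise $w$ is \emph{extra} for $v$.
\end{itemize}
Let $a_v$ and $b_v$ be the numbers of new and of extra neighbours of $v$, and let
$b:=\sum_v b_v$. Each vertex other than $v_1$ is new for exactly one vertex, so
$\sum_v a_v=m-1$. All neighbours of $v_1$ are new.

For $v\ne v_1$ let $E_v\ne\emptyset$ be the set of earlier neighbours of $v$. For $u\in E_v$
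let $N_v[u]$ consist of $u$ and its neighbours in $L_v$; this set has $\deg uv+1\ge4$ elements.
The set of old neighbours of $v$ is $\bigcup_{u\in E_v}N_v[u]$.

\smallskip\noindent\emph{Step 1: $b\le g_2(\Gamma)$.}
Assign each edge to the earliest vertex whose closed star contains it. Then $v_1$ receives all
$4a_{v_1}-6$ edges of its closed star. A vertex $v\ne v_1$ receives the $a_v+b_v$ edges $vw$
for which $w$ is not old. It also receives each edge of $L_v$ with a new endpoint $w$, since
neither $w$ nor any neighbour of $w$ is earlier than $v$. The planar graph of $L_v$ has
$3\deg v-6$ edges. At least four of its vertices are not new, so the vertices that are not new
span at most $3(\deg v-a_v)-6$ edges. Thus at least $3a_v$ edges of $L_v$ have a new endpoint,
and $v$ receives at least $4a_v+b_v$ edges. In total, $f_1(\Gamma)\ge4(m-1)-6+b$, as claimed.

\smallskip
For $v\ne v_1$ let $c_v\ge1$ be the number of components of the subgraph of $L_v$ induced
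on $E_v$.

\smallskip\noindent\emph{Step 2: $\sum_{v\ne v_1}(c_v-1)\le b$.}
Take one of the $c_v-1$ components that do not contain the earliest neighbour of $v$, and let
$u$ be its earliest vertex. Then $v>u$, and $v$ is not new for $u$. It is not old for $u$
either, since a triangle $u'uv$ with $u'<u$ would give an earlier vertex $u'$ in the same
component. So $v$ is extra for $u$. Different choices of $v$ and of the component give
different pairs $(u,v)$.

\smallskip\noindent\emph{Step 3: counting old neighbours.}
Let $v\ne v_1$. List the vertices of each of the $c_v$ components so that every vertex $u$
after the first is adjacent in $L_v$ to a vertex $u'$ listed before it. Then
$N_v[u]\cap N_v[u']$ has at least four elements, namely $u$, $u'$, and the third vertices of
the two triangles of $L_v$ at $uu'$. So $u$ adds at most $\deg uv-3$ vertices to the union of
the sets listed so far. The first vertex $u$ of a component adds at most $(\deg uv-3)+4$.
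Counting all three classes of neighbours, we get
\[
 \deg v-4\ \le\ a_v+b_v+4(c_v-1)+\sum_{u\in E_v}(\deg uv-3).
\]

If $I\ne\emptyset$, sum these inequalities over $v\in I\setminus\{v_1\}$ and add
$\deg v_1-4=a_{v_1}-4$. The edges $uv$ that occur are exactly those contained in $I$, each
once. By Steps 1 and 2 the remaining terms sum to at most
$(m-1)-4+b+4b\le m-5+5g_2(\Gamma)$. For $I=\emptyset$ the claim follows from $m\ge5$ and
Step~1.
\end{proof}

\subsection{Summing over a shelling}

\begin{lemma}\label{lem:facet}
Let $F$ be a $4$-polytope, and let $I$ be a possibly empty initial segment of a shelling of
$\partial F$. Let $I'$ be the set of $2$-faces of $F$ that lie in two members of $I$. Then
\[
 \sum_{R\in I}\eps(R)\ \le\ \eps(F)+\sum_{G\in I'}\eps(G)+5\beta(F)+22\delta(F).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the dual polytope of $F$. It has $m=\eps(F)+5$ vertices. A facet $R$ of $F$
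corresponds to a vertex of $Q$ of degree $\eps(R)+4$, and a $2$-face $G$ corresponds to an
edge $e$ that lies in $\deg_Qe=\eps(G)+3$ facets of $Q$. We regard $I$ as a set of vertices
of $Q$; then $I'$ corresponds to the edges of $Q$ contained in $I$. In the order given by the
shelling, each vertex except the first has an earlier neighbour. Finally, $\delta:=\delta(F)$
is the sum of $f_0(H)-4$ over the facets $H$ of $Q$.

Let $\Gamma$ be a pulling triangulation of $\partial Q$. It has the same vertices as $Q$ and
contains the graph of $Q$, so Lemma~\ref{lem:simplicial} applies to it. Each facet $H$ is
triangulated by coning from one of its vertices. The boundary of $H$ is divided into
$2f_0(H)-4$ triangles, and at least three of these contain that vertex. So $H$ is divided
into at most $1+2(f_0(H)-4)$ tetrahedra. With \eqref{eq:g2} this gives
\begin{equation}\label{eq:pull}
 f_3(\Gamma)\le f_3(Q)+2\delta,\qquad g_2(\Gamma)\le\beta(F)+2\delta .
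\end{equation}

Put $\deg_Qe:=0$ for the edges of $\Gamma$ that are not edges of $Q$. Then
$\deg_\Gamma e\ge\deg_Qe$ for all edges $e$ of $\Gamma$. As each facet of $Q$ has at least six
edges,
\[
 \sum_e(\deg_\Gamma e-\deg_Qe)\ \le\ 6f_3(\Gamma)-6f_3(Q)\ \le\ 12\delta .
\]
All terms of this sum are non-negative, so the bound also holds for the sum over the edges
contained in $I$. Therefore
\[
 \sum_{e\subseteq I}(\deg_\Gamma e-3)\ \le\ \sum_{G\in I'}\eps(G)+12\delta .
\]
Insert this and \eqref{eq:pull} into Lemma~\ref{lem:simplicial}, and use that vertex degrees
in $\Gamma$ are at least those in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Fix a shelling. For each facet $F$ let $I_F$ be the set of $3$-faces that $F$ shares with
earlier facets. This is an initial segment of a shelling of $\partial F$, and it is empty for
the first facet. We add up the inequalities of Lemma~\ref{lem:facet} for all pairs $(F,I_F)$.
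Each $3$-face belongs to exactly one set $I_F$, so the left-hand sides sum to $A_3$. It
remains to show that each $2$-face $G$ belongs to exactly one set $I_F'$.

The facets that contain $G$ form a cycle, in which two facets are neighbours if they share a
$3$-face containing $G$. We have $G\in I_F'$ if and only if $F$ lies on this cycle and is later
than both of its neighbours. If $F$ is not the earliest facet on the cycle, then $G$ lies in
the intersection of $F$ with the earlier facets, and hence in a member of $I_F$. So $F$ has an
earlier neighbour on the cycle. Thus the shelling order has exactly one local minimum on the
cycle, and consequently exactly one local maximum.
\end{proof}

\section{The spheres}\label{sec:spheres}

\begin{theorem}\label{thm:spheres}
There are polyhedral $4$-spheres $S_n$, $n\ge3$, all of whose facets are simple polytopes, such
that the flag numbers of $S_n$ are $O(n)$ and $\Lambda(S_n)=-20n+O(1)$.
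\end{theorem}

Let $N$ be a simplicial $3$-sphere, and let $M$ be a subcomplex that is a $3$-manifold with
non-empty boundary. The remaining tetrahedra of $N$ form a $3$-manifold $M'$, with
$M\cap M'=\partial M=\partial M'$. Let $C$ be a convex $n$-gon with a distinguished edge
$c=pq$. To the product complex $N\times C$ we attach a cone with apex $x$ over $N\times\{p\}$
and a cone with apex $y$ over $N\times\{q\}$. Let $S_n(N,M)$ be the subcomplex with the
following facets:
\begin{center}
\begin{tabular}{lll}
(F1) & $\sigma\times e$, & $\sigma$ a tetrahedron of $M$, and $e\ne c$ an edge of $C$;\\
(F2) & $\tau\times C$, & $\tau$ a triangle of $\partial M$;\\
(F3) & $\sigma\times c$, & $\sigma$ a tetrahedron of $M'$;\\
(F4) & $x*(\sigma\times\{p\})$ and $y*(\sigma\times\{q\})$, & $\sigma$ a tetrahedron of $N$.
\end{tabular}
\end{center}
All of these are simple polytopes.

\begin{prop}\label{prop:sphere}
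The complex $S_n(N,M)$ is a polyhedral $4$-sphere, and
\[
 \Lambda\big(S_n(N,M)\big)\ =\ (n-2)f_0(M)+(n-4)\chi(M)+f_0(N)+5f_2(\partial M).
\]
\end{prop}

\begin{proof}
Any two cells of $N\times C$ meet in a common face, and each cell meets $N\times\{p\}$ and
$N\times\{q\}$ in a single, possibly empty, face. So the intersection property survives
attaching the two cones, and it passes to subcomplexes.

The union of $N\times c$ with the two cones is PL homeomorphic to the suspension of $N$. Hence
it is the boundary of a PL $5$-ball $Z$. The compact $4$-manifold $M\times c$ lies in
$\partial Z$, and it also lies in the boundary
\[
 \partial(M\times C)\ =\ (M\times\partial C)\cup(\partial M\times C)
\]
of the $5$-manifold $M\times C$. Glue $Z$ and $M\times C$ along $M\times c$. The result is a PL
$5$-manifold $Y$. Its boundary is the union of the closures of the complements of $M\times c$
in $\partial(M\times C)$ and in $\partial Z$. The first of these consists of the cells (F1) and
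(F2), and the second of the cells (F3) and (F4). So $\partial Y=S_n(N,M)$. Since $C$ collapses
to $c$, the manifold $Y$ collapses to $Z$, and so to a point. A collapsible PL manifold is a PL
ball \cite[Cor.~3.28]{RoSa}. Thus $S_n(N,M)$ is a PL sphere.

We evaluate $\Lambda$ by \eqref{eq:decomp}. All facets are simple, so $D=0$. The $4$-simplex
and the prism over a tetrahedron have $\beta=0$, while
$\beta(\tau\times C)=3n-3(n+3)+10=1$. Hence $B=f_2(\partial M)$. The faces that are not
simplices are listed in the following table, where $i=\dim\rho$.
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
face & range & dimension & excess\\ \hline
$\rho\times e$ & $\rho\in M$, $i\ge1$, $e\ne c$ & $i+1$ & $1$\\
$\rho\times c$ & $\rho\in M'$, $i\ge1$ & $i+1$ & $1$\\
$\rho\times C$ & $\rho\in\partial M$, $i=0$ & $2$ & $n-3$\\
$\rho\times C$ & $\rho\in\partial M$, $i\ge1$ & $i+2$ & $n-2$\\ \hline
\end{tabular}
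\end{center}
Using $f_1-f_2+f_3=f_0-\chi$ for $M$ and for $M'$, we obtain
\begin{align*}
 A_2-A_3+A_4\ =\ {}&(n-1)\big(f_0(M)-\chi(M)\big)+\big(f_0(M')-\chi(M')\big)\\
 &+(n-2)\chi(\partial M)-f_0(\partial M).
\end{align*}
The Euler characteristic of a compact $3$-manifold is half that of its boundary, so
$\chi(\partial M)=2\chi(M)=2\chi(M')$. Moreover $f_0(M)+f_0(M')-f_0(\partial M)=f_0(N)$. This
yields the formula.
\end{proof}

So it suffices to find a pair $(N,M)$ with $\chi(M)<-f_0(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By the theorem of Ringel \& Youngs \cite{Ringel}, the complete graph $K_r$ triangulates a closed
orientable surface whenever $r\ge4$ and $r\equiv0,3,4,7\pmod{12}$. Let $\Sigma$ be such a
triangulation for $r=24$. It has $f$-vector $(24,276,184)$, Euler characteristic $-68$, and
genus $35$. Let $M$ be the staircase triangulation of $\Sigma\times[0,1]$ given by some order of
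the vertices. Then $f_0(M)=48$ and $\chi(M)=-68$, and $\partial M$ consists of two copies of
$\Sigma$.

In the standard embedding of $\Sigma\times[0,1]$ into the $3$-sphere, the closure of the
complement consists of two handlebodies. Each of them has a triangulation whose boundary is the
given copy of $\Sigma$ and is an induced subcomplex. Indeed, take a triangulation whose boundary
is a subdivision of $\Sigma$, attach a collar $\Sigma\times[0,1]$, and triangulate the cells
$\rho\times[0,1]$ of the collar in order of increasing dimension, by coning from new interior
vertices. Gluing these two triangulations to $M$ gives a simplicial $3$-sphere $N$ that contains
$M$ as a subcomplex.

We fix $N$ and put $S_n:=S_n(N,M)$. By Proposition~\ref{prop:sphere},
\[
 \Lambda(S_n)\ =\ 48(n-2)-68(n-4)+f_0(N)+5\cdot368\ =\ f_0(N)+2016-20n .
\]
The sphere has $O(n)$ facets of bounded size and $368$ facets with $O(n)$ flags each, so its flag
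numbers are $O(n)$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Let $d\ge6$. For a $d$-polytope or a polyhedral $(d-1)$-sphere $P$ we define
\[
 \Lambda_d(P)\ :=\ \sum_{\dim G=d-6}\Lambda(P/G),
\]
where $P/G$ is the interval above the face $G$ in the face lattice. This is an instance of Kalai's
convolution \cite{Kalai}. It is a linear form in the flag numbers, obtained from
\eqref{eq:Lambda} by replacing each $f_J$ by $f_{\{d-6\}\cup(J+d-5)}$.

Let $S_n^d$ be the join of $S_n$ with the boundary of the $(d-5)$-simplex $\Delta_{d-5}$. This is a
PL sphere of dimension $d-1$. Its cells are joins of polytopes, and it has the intersection
property, so it is polyhedral. For fixed $d$ its flag numbers are $O(n)$.

\begin{prop}\label{prop:higher}
Every $d$-polytope satisfies $\Lambda_d\ge0$, with equality for the simplex, whereas
\[
 \Lambda_d(S_n^d)\ =\ (d-4)\,\Lambda(S_n)\ =\ -20(d-4)n+O(1).
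\]
\end{prop}

\begin{proof}
If $P$ is a polytope, then each $P/G$ is the face lattice of a $5$-polytope, which is a simplex if
$P$ is. So the first claim follows from Theorem~\ref{thm:inequality}.

A $(d-6)$-face of $S_n^d$ has the form $G=H*\tau$, where $H$ and $\tau$ are possibly empty faces of
$S_n$ and of $\partial\Delta_{d-5}$. If $H$ is empty, then $\tau$ is one of the $d-4$ facets of
$\Delta_{d-5}$, and $S_n^d/G$ is the face lattice of $S_n$.

Now let $H$ be non-empty, and let $F*\sigma$ be a facet that contains $G$. Since $F$ is simple, the
interval $[G,F*\sigma]\cong[H,F]\times[\tau,\sigma]$ is a Boolean lattice. So $S_n^d/G$ is the face
lattice of a $4$-dimensional simplicial complex in which each $3$-face lies in two facets. By
\eqref{eq:decomp} it has $\Lambda=0$.
\end{proof}

\section{Comparison with earlier inequalities}\label{sec:independence}

\begin{prop}
For large $n$ the sphere $S_n$ satisfies the toric inequalities $g_i\ge0$, their duals, and all
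convolutions of these, and its $\mathbf{cd}$-index is coefficientwise at least that of the simplex.
Hence these inequalities together do not imply \eqref{eq:Lambda}.
\end{prop}

\begin{proof}
The bound for the $\mathbf{cd}$-index holds for all Gorenstein* lattices \cite{EhKa}, and so for all
polyhedral spheres. For the other inequalities it suffices to show that every interval in the face
lattice of $S_n$, and the dual of every interval, has a non-negative toric $g$-vector.

We have $g_0=1$. Also $g_1\ge0$, since an Eulerian lattice of length $k$ has at least $k$ atoms and
at least $k$ coatoms. So only $g_2$ needs to be checked, for the intervals of length $5$ and $6$. In
length $5$ we have $g_2=f_{03}-3f_0-3f_3+10$, which is invariant under duality. These intervals belong
to the facets, which are duals of simplicial polytopes, and to the vertex links, which are simplicial
$3$-spheres. In both cases $g_2\ge0$ by the lower bound theorem.

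For $S_n$ itself and for its dual, the values of $g_2$ are
\[
 f_1+f_{02}-3f_2-5f_0+15\qquad\text{and}\qquad f_3+f_{23}-3f_2-5f_4+15 .
\]
The $f$-vectors of $M$ and $\partial M$ are $(48,852,1288,552)$ and $(48,552,368)$. From the list of
facets (F1)--(F4), passing from $S_n$ to $S_{n+1}$ increases
$(f_0,f_1,f_2,f_3,f_4;\,f_{02},f_{03},f_{04},f_{23})$ by
\[
 (48,\ 900,\ 2140,\ 1840,\ 552;\ \ 7320,\ 11040,\ 5520,\ 9200).
\]
Thus in each step the two values of $g_2$ increase by $1560$ and by $1860$, while $\Lambda$ decreases
by $20$.
\end{proof}

\end{document}
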